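# Time-sliced path integrals with a complete set of stationary states

Claude

*Autonomous unpublished manuscript*

**Abstract.** One time slice of Feynman's path integral for a particle on a line is a unitary map. Field and Nijhoff found the potentials for which this map formally commutes with a second-order differential or difference operator, and so may have stationary states. We remove the restriction on the order and decide whether the states exist. The real potentials with a differential invariant of any order are those of McMillan type and exactly one further family, whose lowest invariant has order four. For each non-quadratic potential in this list the evolution has an orthonormal basis of stationary states, apart from one family whose spectrum is absolutely continuous. Potentials with singularities on the real line are included. By contrast, a non-constant difference invariant with real step, of any order, has no square-integrable eigenfunction.

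## 1. Introduction

Feynman's path integral [1], which grew out of an observation of Dirac [2], is defined by cutting time into slices and letting their width shrink. Before the limit is taken, a single slice is already a unitary evolution, and one may ask whether it has stationary states. For quadratic Lagrangians this is a matter of Gaussian integrals [3, 4].

For the Lagrangian $\frac12\dot q^2-V(q)$, Field and Nijhoff [5] sought the potentials for which one slice commutes with a second-order differential or difference operator. They obtained quantum versions of the integrable maps of McMillan [6] and Suris [7]. Their conclusion about stationary states depended on analytic assumptions, which were verified only for the harmonic oscillator. This Letter allows operators of arbitrary order and dispenses with those assumptions.

In section 2 we find all real potentials with a differential invariant and, when the potential is not quadratic, all of its invariants. Up to translation, the only potentials not found in [5] are $V=\frac12q^2+c\ln|q|$.

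In section 3 we prove that the non-quadratic potentials of section 2 have complete sets of stationary states in $L^2(\mathbb R)$. The only exceptions are the translates of $V=q^2+c\ln|q|$, which have none.

In section 4 we show that the square-integrable states postulated in the difference equation ansatz do not exist, at second or at any other order.

## 2. Differential equation ansatz of arbitrary order

By rescaling $q$ and $V$ we set $\hbar$ and the time step equal to 1, and we write $p=-i\,d/dq$. Conjugation by $e^{iq^2/2}$ turns the one-step kernel $\exp i[\frac12(x-y)^2-V(y)]$ into

$$K(x,y)=e^{-ixy}w(y),\qquad w=e^{-iW},\qquad W=V-q^2 .$$

The evolution is therefore $U=Fw$, where $F$ is the unitary Fourier transform. We put $f=W'$.

Let $W$ be real and smooth on an open interval $I$. Following [5], a differential operator $M=\sum_{j=0}^na_j(q)p^j$ with smooth complex coefficients is called an *invariant* if

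$$M_xK(x,y)=M^t_yK(x,y)\quad\text{on } I\times I, \tag{2.1}$$

where $M^t$ is the formal transpose. We write $a=a_n\not\equiv0$.

After division by $K$, the left side of (2.1) is $\sum a_j(x)(-y)^j$ and the right side is a polynomial in $x$ of degree at most $n$. Taking $n+1$ values of $y$ shows that each $a_j$ is such a polynomial. Thus $M=M(q,p)=\sum_{k,j\le n}m_{kj}q^kp^j$. Since $M_xe^{-ixy}=M(p,-q)^t_y\,e^{-ixy}$ and $wpw^{-1}=p+f$, equation (2.1) is equivalent to

$$M(q,p+f(q))=M(p,-q). \tag{2.2}$$

In particular the invariants form an algebra. Translating $V$ replaces $f(q)$ by $f(q+q_0)+2q_0$ and $M$ by $M(q+q_0,p-q_0)$.

The solution found in [5] is

$$f=\frac BA,\qquad A=\alpha q^2+\beta q+\gamma,\qquad B=\beta q^2+\epsilon q+\zeta,$$

$$M_2=pAp-\tfrac12(Bp+pB)+\gamma q^2+\zeta q. \tag{2.3}$$

Here both sides of (2.2) equal $pAp+\frac12(Bp+pB)+\gamma q^2+\zeta q$. There is a further solution. For

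$$f=-q+c/q,\qquad J=pqp+qpq-c(p+q),$$

one finds $J(q,p+f)=pqp-qpq+c(p-q)=-J(p,-q)$. Hence $J^2$ is an invariant of order four.

We now show that there is nothing else. Let $M$ be a non-constant invariant, so that $n\ge1$. Put $\mu=\deg a$, and let $\nu(z)$ be the order of vanishing of $a$ at $z\in\mathbb C$. The coefficients of $p^n$ and $p^{n-1}$ in (2.2) show that

$$a(q)=\sum_jm_{nj}(-q)^j \tag{2.4}$$

and that $af$ is a polynomial. So $f$ is a real rational function whose poles are zeros of $a$. We use Dixmier's method of weighted leading forms [8]: when the weights of the coordinate and of $p$ have positive sum, terms of highest weight multiply commutatively.

*Behaviour at infinity.* Suppose that $f\sim cq^k$ with $k\ge2$. Give $q$ weight 1 and $p$ weight $k$. Up to a constant, the leading form of $M$ is

$$P=q^ep^s\prod_{l=1}^t(p-c_lq^k),\qquad c_l\ne0,$$

and that of $M(p,-q)$ is $P(q,p+cq^k)$. Both have degree at most $n$ in $q$, so $e+kt\le n$ and $e+ks\le n$. Since $M$ contains $q^\mu p^n$,

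$$kn+\mu\le e+k(s+t)\le 2n-e .$$

This forces $k=2$, $e=\mu=0$ and $s=t=n/2$. Then $M$ contains $q^np^{n/2}$, and (2.4) gives $\mu\ge n/2$, a contradiction. Hence $f=\lambda q+O(1)$.

If $f$ has no pole, then $V$ is quadratic, which is the case $\alpha=\beta=0$ of (2.3). Assume from now on that $f$ has a pole, so that $\mu\ge1$.

Let $\Lambda$ be the automorphism $q\mapsto p-\lambda q$, $p\mapsto-q$, and put $\ell_j=\Lambda^jq$. Let $P$ now be the leading form of $M$ for the total degree, let $\Delta$ be its degree, and let $q^e$ divide $P$ exactly. Then $n\ge\Delta-e$ and $n+\mu\le\Delta$, so $e\ge\mu$. By (2.2) we have $\Lambda P=P$, so every $\ell_j^e$ divides $P$. The $\ell_j$ therefore point in only finitely many directions.

The coefficient $s_j$ of $p$ in $\ell_j$ satisfies $s_{j+1}+s_{j-1}=-\lambda s_j$, with $s_0=0$ and $s_1=1$. It must vanish for some $j>0$, and this requires

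$$\lambda=-2\cos\theta,\qquad s_j=\frac{\sin j\theta}{\sin\theta},\qquad\theta=\frac{\pi r}N,$$

with coprime integers $0<r<N$. There are then exactly $N$ directions, and $\Lambda^N$ multiplies $q$ and $p$ by $(-1)^r$. From $\Delta\ge Ne$ we obtain

$$n\ge(N-1)\mu. \tag{2.5}$$

As $\lambda\ne-2$, a translation removes the constant term of $f$ at infinity. So we may write

$$f=\lambda q+g,\qquad g=\epsilon/q+O(q^{-2}),$$

where the real number $\epsilon$ is the sum of the residues of $f$.

*Behaviour at a pole.* Let $f=c\xi^{-m}+\cdots$ near a pole $z$, with $\xi=q-z$. Call the pole *resonant* if $m=1$ and $ic\in\mathbb Z$. A real pole is never resonant. Give $\xi^kp^j$ the weight $mj-k$, and let $h\ge mn-\nu(z)$ be the highest weight in $M$.

If $m\ge2$, the leading form of $M$ is $\xi^{-h}G(\xi^mp)$, where $G\neq0$ is a polynomial of degree at most $n$. That of $M(q,p+f)$ is $\xi^{-h}G(\xi^mp+c)$. Neither operator contains negative powers of $\xi$, so $G$ vanishes to order at least $h/m$ both at $0$ and at $c$.

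If $m=1$, put $\delta=\xi\,d/d\xi$. The parts of weight $h$ of the two operators are $\xi^{-h}G(\delta)$ and $\xi^{-h}G(\delta+ic)$, again with $\deg G\le n$. Since $\xi^j(d/d\xi)^j=\delta(\delta-1)\cdots(\delta-j+1)$, the absence of negative powers means that

$$G(0)=G(1)=\dots=G(h-1)=0, \tag{2.6}$$

and likewise at the points shifted by $ic$. For a non-resonant pole these two sets are disjoint.

In either case a non-resonant pole has $h\le m\lfloor n/2\rfloor$, so $\nu(z)\ge m\lceil n/2\rceil$. If $m_*$ is the total order of the non-resonant poles, (2.5) gives

$$m_*\lceil n/2\rceil\le\mu\le\frac n{N-1}. \tag{2.7}$$

*Iterating the evolution.* We work in the skew field of fractions of the polynomial differential operators. Its elements can be expanded in descending powers of $p$, with coefficients rational in $q$.

Let $\sigma_0$ be the automorphism $q\mapsto q$, $p\mapsto p+g(q)$, and put $\sigma_j=\Lambda^j\sigma_0\Lambda^{-j}$. Equation (2.2) says that $\sigma_0M=\Lambda M$, so

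$$\sigma_j(\Lambda^jM)=\Lambda^{j+1}M. \tag{2.8}$$

On linear forms, $\sigma_j\ell=\ell-i[\ell_j,\ell]\,g(\ell_j)$. For $0<j<N$ this gives

$$\sigma_jq=q-\epsilon p^{-1}+O(p^{-2}),\qquad\sigma_jp=p+O(p^{-1}).$$

These $\sigma_j$ fix the leading coefficient $a$ and add $-\epsilon a'$ to the next coefficient. The map $\sigma_0$ fixes $a$ and adds $nga$. Therefore

$$\Lambda^NM=ap^n+\big(a_{n-1}+nga-(N-1)\epsilon a'\big)p^{n-1}+\cdots.$$

For even $r$ the left side is $M$, so

$$ng=(N-1)\epsilon\,a'/a\qquad(r\text{ even}). \tag{2.9}$$

For odd $r$ it is $M(-q,-p)$. Compare the leading coefficients, then divide the next coefficients by $a$ and take odd parts. This gives

$$a(-q)=(-1)^na(q),\qquad n\big(g(q)-g(-q)\big)=2(N-1)\epsilon\,a'/a\qquad(r\text{ odd}). \tag{2.10}$$

We normalize $a$ to be monic and distinguish two cases.

*Some pole is non-resonant.* By (2.7), $(N,m_*)$ is $(3,1)$, $(2,2)$ or $(2,1)$.

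For $(3,1)$ equality holds in (2.7). So $n$ is even, $a=(q-z)^{n/2}$, and $g=c/(q-z)$ with $c$ and $z$ real. If $r=2$ then $\lambda=1$. If $r=1$ then $\lambda=-1$, and (2.10) forces $z=0$ and $4\mid n$.

For $(2,2)$ we have $\lambda=0$, and again equality holds. So $n$ is even and $a=A^{n/2}$, where the quadratic $A$ is the denominator of $f$. By (2.10), $A=q^2+\gamma$.

For $(2,1)$ the non-resonant pole $z_0$ is unique, hence real. All other residues are imaginary, so the residue at $z_0$ is $\epsilon\ne0$. A resonant pole $z$ would be non-real, and (2.10) would give

$$n(\operatorname{res}_zg+\operatorname{res}_{-z}g)=2\epsilon\,\nu(z).$$

This is impossible, since the left side is imaginary and the right side is real and non-zero. So $f=\epsilon/(q-z_0)$, and (2.10) gives $a=(q^2-z_0^2)^{n/2}$. If $z_0\ne0$, this shows that $n$ is even. If $z_0=0$, then $P=q^np^n$, and $\Lambda P=P$ shows the same.

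*Every pole is resonant.* Now $\epsilon$ is both real and imaginary, so $\epsilon=0$. By (2.9) and (2.10), $r$ is odd and $g$ is even. Put

$$b(q)=\prod_z(q-z)^{\rho_z},\qquad\rho_z=-i\operatorname{res}_zg\in\mathbb Z .$$

Then $g=ib'/b$ and $b(-q)=1/b(q)$. At infinity $b=1+\kappa q^{-d}+\cdots$, with $\kappa\ne0$ and $d$ odd.

The map $\sigma_j$ is conjugation by $b_j=b(\ell_j)$, and $b_{j+N}=b_j^{-1}$. Applying (2.8) $2N$ times shows that $M$ commutes with

$$T=Y\,b_0^{-1}Xb_0,\qquad X=b_{N-1}\cdots b_1,\qquad Y=b_{N-1}^{-1}\cdots b_1^{-1}.$$

We have $X=1+\kappa\Sigma p^{-d}+\cdots$, where $\Sigma=\sum_{j=1}^{N-1}s_j^{-d}$. This sum is not zero: $e^{i\theta}$ is a primitive $2N$th root of unity, and the Galois automorphism sending it to $e^{i\pi/N}$ makes every term positive.

The elements $b_1^{\pm1},\dots,b_{N-1}^{\pm1}$ commute up to $O(p^{-2d-1})$, so $YX=1+O(p^{-2d-1})$. Since $b_0^{-1}pb_0=p-g$, we obtain, with $k=d+1$,

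$$T=1+d\kappa\Sigma\,g(q)\,p^{-k}+O(p^{-k-1}).$$

The leading term of $[M,T]=0$ is $nag'+ka'g=0$, so $a^kg^n$ is constant. Hence $g$ is a constant divided by an even monic polynomial $Q$ with $k$ simple roots, and $a=Q^{n/k}$. Thus $\mu=n$, and (2.5) gives $N=2$. If $k=2$, we have $f=\zeta/(q^2+\gamma)$ with $n$ even.

It remains to exclude $k\ge4$. Since $b-1$ vanishes to order $d$ at infinity,

$$\sum_z|\rho_z|=2\deg b\ge2d>k .$$

So some pole $z$ has $\rho=\rho_z$ with $|\rho|\ge2$.

At this pole, expand in ascending powers of $\xi$ with coefficients rational in $\delta$, using $\delta\xi=\xi(\delta+1)$. Then $p^{-d}=i^d\xi^d\,\Pi(\delta)^{-1}$, where $\Pi(\delta)=(\delta+1)\cdots(\delta+d)$. As $T=b(p)^{-1}b(q)^{-1}b(p)b(q)$, it follows that

$$T=1+\kappa i^d\xi^d\,t(\delta)+O(\xi^{d+1}),\qquad t(\delta)=\frac{\Pi(\delta)-\Pi(\delta+\rho)}{\Pi(\delta)\Pi(\delta+\rho)} .$$

The lowest term of $M^d$ is $\xi^{-dh}\tilde G(\delta)$, where $h\ge n-n/k>0$. As in (2.6), the polynomial $\tilde G$ vanishes at $0,\dots,dh-1$. The lowest term of $[M^d,T]=0$ reads

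$$\tilde G(\delta+d)\,t(\delta)=t(\delta-dh)\,\tilde G(\delta).$$

So the rational function $\tilde G(\delta)\prod_{j=1}^ht(\delta-jd)$ has period $d$, and is constant.

Now count zeros and poles in each coset of $d\mathbb Z$ in $\mathbb C$. In each of the $d$ cosets inside $\mathbb Z$ the polynomial $\tilde G$ has a zero, so $t$ has more poles than zeros. In every other coset $t$ has at least as many poles as zeros. The displayed denominator of $t$ has exactly two zeros in each coset inside $\mathbb Z$, and no others. Consequently the numerator, which has degree $d-1$, has $d-1$ distinct integer zeros.

However, $d$ is odd, so $\Pi$ is strictly increasing on the integers apart from its zeros $-d,\dots,-1$. The equation $\Pi(m)=\Pi(m+\rho)$ therefore has only $\max(d-|\rho|,0)<d-1$ integer solutions. This contradiction excludes $k\ge4$.

In every surviving case, $ap^n$ is the leading term of a power of $M_2$ or of $J^2$. Subtracting that power lowers the order, and induction completes the proof of the following.

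**Theorem 1.** *A real potential, smooth on an interval, has a non-constant differential invariant if and only if it is a polynomial of degree at most two or, after a translation, $f=V'-2q$ is one of*

$$\text{(I)}\ \ \frac{\epsilon q+\zeta}{q^2+\gamma},\qquad\text{(II)}\ \ q+\frac c{q-z},\qquad\text{(III)}\ \ -q+\frac cq ,$$

*with real parameters, $(\epsilon,\zeta)\ne(0,0)$ and $c\ne0$. In cases (I) and (II) the invariants are the polynomials in $M_2$. In case (III) they are the polynomials in $J^2$.*

The classical equation of motion is $q_{j+1}+q_{j-1}=-f(q_j)$. Cases (I) and (II) are McMillan maps, for which operator invariants go back to [9, 10]. The classical map (III) is also known. It occurs in Halburd and Korhonen's list of equations with finite-order meromorphic solutions [11], and quantities that are conserved only by an iterate of a map were studied in [12]. Inequality (2.7) plays the role of the degree bound of [13]. The resonant poles, whose residues lie in $i\hbar\mathbb Z$, have no classical counterpart.

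## 3. Completeness of the stationary states

We now regard $U$ as a unitary operator on $L^2(\mathbb R)$. Across a real pole we keep the same constant of integration: a term $c/(q-z)$ of $f$ contributes $c\ln|q-z|$ to $W$, and $\zeta/q^2$ contributes $-\zeta/q$. Potentials with an added jump at a pole are not considered.

We begin with (I) and (II), leaving aside $f=\epsilon/q$. Write $M=M_2$. In (I) we have $A=q^2+\gamma$ and $B=\epsilon q+\zeta$. In (II) we have $A=q-z$ and $B=q^2-zq+c$. On $\Omega=\{q\in\mathbb R:A(q)\ne0\}$ the operator is gauge equivalent to a real Sturm–Liouville operator,

$$e^{-iW/2}Me^{iW/2}=pAp+v,\qquad v=\gamma q^2+\zeta q-\frac{B^2}{4A}. \tag{3.1}$$

Green's identity is $\bar\phi\,M\psi-\overline{M\phi}\,\psi=[\phi,\psi]'$, where in this section

$$[\phi,\psi]=A(\bar\phi'\psi-\bar\phi\psi')+iB\bar\phi\psi .$$

We use the following facts from Weyl's theory [14], applied to the intervals of $\Omega$.

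- An endpoint is of limit-circle type exactly when the limit of the bracket there is not identically zero on the maximal domain. The limit vanishes if one entry lies in the minimal domain.
- Both deficiency indices of the minimal operator equal the number of limit-circle endpoints.
- An infinite endpoint with $A>0$ and $v\to+\infty$ is of limit-point type.
- If every endpoint is either of this last kind or of limit-circle type, all self-adjoint extensions have compact resolvent.

The task is to find an extension that commutes with $U$. We factor

$$U=SR,\qquad R\psi=\overline{w\psi},\qquad S\psi=F\bar\psi ,$$

where $R$ and $S$ are antiunitary involutions. The complex conjugate of the operator (2.3) is the common value of the two sides of (2.2). Hence $M$ commutes with $R$ pointwise on $\Omega$, and with $S$ on tempered distributions. We construct a domain that both involutions preserve.

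*The finite singularities.* For each real zero $z$ of $A$, let $u_z=w^{-1}$ if $z$ is a pole of $f$, and $u_z=\ln|q-z|$ otherwise. Let $\mathcal D$ be spanned by the Schwartz space $\mathcal S$ and the functions $u_z\phi$, with $\phi$ smooth and supported near $z$. Then $R\mathcal D=\mathcal D$. Also $M\mathcal D\subset\mathcal D$: at a pole this follows from $MR=RM$, and otherwise from $A(z)=B(z)=0$.

As $q\to z$ from either side, the matrix of brackets of the pair $(1,u_z)$ tends to

$$\begin{pmatrix}iB(z)&0\\0&-iB(z)\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&-A'(z)\\A'(z)&0\end{pmatrix} \tag{3.2}$$

respectively. In each case the matrix is invertible. Smooth factors enter the limit only through their values at $z$, so brackets of elements of $\mathcal D$ have no jump there.

Green's identity now shows that the pointwise and distributional actions of $M$ on $\mathcal D$ agree. Consequently

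$$\mathcal C=\mathcal D+S\mathcal D+RS\mathcal D$$

is preserved by $M$, and clearly by $R$. The functions in $S\mathcal D$ are smooth, so near the zeros of $A$ every element of $\mathcal C$ agrees with an element of $\mathcal D$. Thus $M$ commutes with both $R$ and $S$ on $\mathcal C$. It remains to prove that $S\mathcal C=\mathcal C$ and to find the brackets at infinity.

*The behaviour at infinity.* For real $c$, let $\mathcal A_c$ consist of the smooth functions with a termwise differentiable asymptotic expansion

$$|q|^{-1+ic}\sum_{j\ge0}k_jq^{-j}\qquad(q\to\pm\infty),$$

with the same $k_j$ at both ends. Then

$$F\big(|q|^{-ic}\mathcal S+\mathcal S\big)=\mathcal A_c\quad(c\ne0),\qquad F\big(\ln|q|\,\mathcal S+\mathcal S\big)=\mathcal A_0. \tag{3.3}$$

Indeed, away from the origin the transform of $q^j|q|^{-ic}$, or of $q^j\ln|q|$ when $c=0$, is a non-zero multiple of $|q|^{-1+ic}q^{-j}$. Taylor's formula gives the inclusions from left to right, and Borel's lemma on prescribing Taylor coefficients gives the reverse ones.

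If $\psi_j$ is a power of $|q|$ times $e^{i\varphi_j}$, with $\varphi_j$ real, then

$$[\psi_1,\psi_2]=\bar\psi_1\psi_2\big\{iB-iA(\varphi_1'+\varphi_2')+O(A/q)\big\}. \tag{3.4}$$

There are four cases.

(a) *Case (I) with $\gamma>0$.* Here $\mathcal C=\mathcal S$, and $v\to+\infty$ at both ends.

(b) *Case (I) with $\gamma=-z^2<0$.* Write $f=c_+/(q-z)+c_-/(q+z)$, where one residue may vanish. By (3.3),

$$S\mathcal D=e^{-izq}\mathcal A_{c_+}+e^{izq}\mathcal A_{c_-}.$$

For large $|q|$, the function $w$ is $|q|^{-i(c_++c_-)}$ times a power series in $1/q$. So $R$ exchanges the two summands modulo $\mathcal D$. Hence $\mathcal C=\mathcal D+S\mathcal D$, which $S$ preserves. By (3.4), the brackets of the two leading terms tend to $\operatorname{diag}(2iz,-2iz)$ at both ends.

(c) *Case (II).* Now $S\mathcal D=e^{-izq}\mathcal A_c$. Modulo $\mathcal D$, its image under $R$ is $e^{iq^2/2+izq}\mathcal A_0$. Completing the square gives

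$$S\big(e^{iq^2/2+izq}u\big)(q)=\text{const}\cdot e^{iq^2/2+izq}\,\big(e^{ip^2/2}\bar u\big)(-q-z).$$

By (3.3), $\mathcal A_0$ is preserved by $e^{ip^2/2}$, by translations and by reflection. So $S\mathcal C=\mathcal C$. By (3.4), the brackets of the two leading terms tend to $\operatorname{diag}(i,-i)$ at both ends.

(d) *Case (I) with $\gamma=0$ and $\zeta\ne0$.* By reflection we may take $\zeta>0$. Here $S\mathcal D=\mathcal S+Fw\mathcal S$ and $w=|q|^{-i\epsilon}e^{i\zeta/q}$. With $\omega=\sqrt{\zeta|q|}$ and $\phi\in\mathcal S$,

$$\int e^{-iqy}w(y)\phi(y)\,dy=(\zeta/\omega)^{1-i\epsilon}\int|t|^{-i\epsilon}e^{i\omega(1/t-t\,\mathrm{sgn}\,q)}\,\phi(\zeta t/\omega)\,dt .$$

Each integration by parts gains a factor $t/\omega$ near $t=0$ and $1/(\omega t)$ near infinity, so only stationary points contribute. For $q>0$ there are none, and the integral decays rapidly. For $q\to-\infty$, the points $t=\pm1$ give

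$$\omega^{-3/2+i\epsilon}\sum_{j\ge0}k_j\omega^{-j}\big(e^{i\Phi}+(-1)^je^{-i\Phi}\big),\qquad\Phi=2\omega+\frac\pi4. \tag{3.5}$$

The two series have related coefficients because $t\to-t$ has the same effect on the integrand as $\omega\to-\omega$. Derivatives are covered by replacing $\phi$ with $-iy\phi$.

If $\phi$ vanishes to order exactly $j$ at the origin, the series starts with $k_j\ne0$. By Borel's lemma, $S\mathcal D$ therefore consists of all smooth functions that are Schwartz at $+\infty$ and have a termwise differentiable expansion (3.5) at $-\infty$.

At $-\infty$, the function $w$ is $\omega^{-2i\epsilon}$ times a power series in $\omega^{-2}$. So $R$ preserves the form (3.5), and again $\mathcal C=\mathcal D+S\mathcal D$.

At $+\infty$ we have $v\to+\infty$. Near $-\infty$, put $\psi_\pm=e^{iW/2}|q|^{-3/4}e^{\pm i\Phi}$. Then (3.1) gives $M\psi_\pm=O(|q|^{-3/4})$, so after a cut-off $\psi_\pm$ lie in the maximal domain. Their brackets tend to $\operatorname{diag}(2i\sqrt\zeta,-2i\sqrt\zeta)$. The leading term of (3.5) is a multiple of $\psi_++\psi_-$. Its bracket with itself tends to zero, while its bracket with $\psi_+$ does not.

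*Self-adjointness.* In each case the boundary terms in Green's identity cancel, so $M$ is symmetric on $\mathcal C$. The numbers of limit-circle endpoints in (a)–(d) are $0$, $6$, $4$ and $3$.

By (3.2), $\mathcal C$ contains two functions at each real zero of $A$ that are independent modulo the minimal domain. The brackets at infinity supply $0$, $2$, $2$ and $1$ more. The totals are again $0$, $6$, $4$ and $3$, which are the deficiency indices. Hence the closure $H$ of $M|_{\mathcal C}$ is self-adjoint, and it has compact resolvent.

Since $R$ and $S$ preserve $\mathcal C$ and commute with $M$ there, $U$ commutes with $H$. It can therefore be diagonalized in each finite-dimensional eigenspace of $H$.

*Case (III).* Let $U_0$ and $H$ belong to case (II) with $f=q-c/q$. Let $C$ be complex conjugation and $\mathcal P$ be reflection. The evolution in case (III) is $U=\mathcal PCU_0C$, and $CM_2C=J$. Reflection preserves $\mathcal C$ and changes the sign of $M_2$, so it commutes with $H^2$. Hence $CH^2C$ is a self-adjoint realization of $J^2$ that has compact resolvent and commutes with $U$.

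*The case $f=\epsilon/q$.* The Mellin transform expands $L^2(\mathbb R)$ in the functions $e_t=|q|^{-1/2+it}(\operatorname{sgn}q)^m$, with $t\in\mathbb R$ and $m=0,1$. One has $Fe_t=(-i)^m\chi(t)e_{-t}$, where

$$\chi(t)=2^{it}\,\frac{\Gamma\big(\frac{1+2m+2it}4\big)}{\Gamma\big(\frac{1+2m-2it}4\big)} .$$

Since $we_t=e_{t-\epsilon}$, the operator $U^2$ is multiplication by $(-1)^m\chi(t-\epsilon)/\chi(t)$. This function is analytic on $\mathbb R$. It is not constant, since it has a pole at $t=\epsilon+i(m+\frac12)$. So $U^2$, and hence $U$, has purely absolutely continuous spectrum.

Collecting the cases gives the following.

**Theorem 2.** *Let $f$ be of type (I), (II) or (III), with $W$ integrated as above.*

*If $f$ is not of the form $\epsilon/q$, the invariant $M_2$ (or $J^2$ in case (III)) has a self-adjoint realization with compact resolvent that commutes with $U$. The two operators have a common orthonormal basis of eigenfunctions in $L^2(\mathbb R)$.*

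*If $f=\epsilon/q$ with $\epsilon\neq0$, the spectrum of $U$ is purely absolutely continuous.*

In case (a) both ends are of limit-point type, so the eigenvalues of $H$ are simple. Every square-integrable solution of the confluent Heun equation $M_2\psi=E\psi$ is then itself a stationary state.

The closest earlier result concerns $\epsilon=\zeta=0$ and $\gamma<0$. There $U=F$, and $M_2$ is the prolate spheroidal operator [15]. Connes and Moscovici [16] built a self-adjoint extension on the whole line that commutes with $F$, using local singular functions and their Fourier transforms. Our domain $\mathcal C$ follows that pattern. The new point is that such a domain is also preserved by the interacting evolution. This is a quantum analogue of singularity confinement [17]: a singularity created at a pole of the force passes through infinity and returns in the form that a later factor $w$ removes.

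## 4. Difference equation ansatz of arbitrary order

Finally, let $W$ be any real measurable function on $\mathbb R$, and consider

$$D=\sum_{|j|\le n}d_j(q)\,e^{ijsp}$$

with a real step $s\ne0$. The invariance condition $D_xK=D^t_yK$ reads

$$\sum_jd_j(x)\,e^{-ijsy}=\sum_jd_j(y-js)\frac{w(y-js)}{w(y)}\,e^{ijsx}. \tag{4.1}$$

For $n=1$ this is the functional equation that leads in [5] to the quantum Suris map. The stationary states were there assumed to be solutions of $D\psi=E\psi$ in $L^2(\mathbb R)$.

Choose $2n+1$ values of $y$ for which the numbers $e^{-isy}$ are distinct. Solving the resulting Vandermonde system shows that each $d_j$ is a trigonometric polynomial. Hence

$$D-E=\sum_{|j|,|k|\le n}c_{kj}\,e^{iksq}e^{ijsp},$$

and the constants $c_{kj}$ are not all zero unless $D$ is constant.

Linnell [18] proved that, for any discrete subgroup of $\mathbb R^2$ and any non-zero $\psi\in L^2(\mathbb R)$, the functions $e^{iuq}\psi(q+v)$ with $(u,v)$ in that subgroup are linearly independent. Applied to $s\mathbb Z^2$, this shows that $D-E$ is injective when $D$ is not constant.

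Moreover, $D$ is bounded, and by (4.1) it commutes with $U$. A non-zero finite-dimensional eigenspace of $U$ would therefore contain an eigenvector of $D$. We obtain the following consequence of Linnell's theorem.

**Theorem 3.** *A non-constant difference invariant with real step, of any order, has no eigenfunction in $L^2(\mathbb R)$. If such an invariant exists, every eigenvalue of $U$ has infinite multiplicity.*

Infinite multiplicity does occur, as the example $W=0$, $D=\cos sq+\cos sp$ shows. We have not decided whether it occurs for the general Suris potential. Nor does Theorem 3 apply to the variant suggested in [5], in which the integrals are replaced by sums.

On the real line, then, the two ansätze behave in opposite ways. The difference ansatz yields no normalizable states at any order. The differential ansatz yields a complete set for every non-quadratic potential that it admits, except the translates of $q^2+c\ln|q|$.
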